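\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\BFA}{\mathsf{BFA}}
\newcommand{\NP}{\mathsf{N}}
\newcommand{\BN}{\mathsf{BN}}
\newcommand{\fo}{\Sigma_0^{\mathrm{(sim)}}\text{-}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
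\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}

\title[Forcing axioms and name principles]{The range of the correspondence between forcing axioms and name principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlicht and Turner proved that forcing axioms are equivalent to name principles, under assumptions on the ranks of names and the sizes of predense sets. We determine how far these assumptions can be dropped.
\begin{itemize}
\item The assumption on ranks is unnecessary from rank $2$ on.
\item For $\kappa$ many predense sets of size at most an infinite $\lambda$, the assumption $\kappa\leq\lambda$ can be replaced by $\kappa<\ww(\lambda)$, and the correspondence fails at $\ww(\lambda)$. The cardinal $\ww(\lambda)$, if it exists, is weakly Mahlo and is weakly compact in $L$.
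\item At cardinals of countable cofinality, the failure of the equivalence between bounded forcing axioms and $\Sigma_1$-absoluteness is equiconsistent with a Woodin cardinal. It can occur at $\aleph_\omega$.
\end{itemize}
This answers two of their questions.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study when \emph{name principles} have the same strength as forcing axioms. A name principle asks that a property which is forced for a name $\sigma$ be realised in $V$ by an interpretation $\sigma^g$ along a filter $g\in V$. These principles were isolated by Schlicht and Turner \cite{ST}. For a complete Boolean algebra $\BB$, they compared them with the axiom $\BFA^\lambda_{\BB,\kappa}$:
\begin{quote}
\emph{``Any $\kappa$ many predense subsets of $\BB$, each of size at most $\lambda$, are met by a single filter.''}
\end{quote}
Their main theorem \cite[Theorems 4.1 and 4.2]{ST} concerns names of rank at most $\alpha$ over a set $X$. Its bounded form is the cycle
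\[
\BFA^\lambda_{\BB,\kappa}
\ \overset{\kappa\leq\lambda}{\Longrightarrow}\
\fo\BN^\lambda_{\BB,X,\kappa}(\alpha)
\ \Longrightarrow\
\BN^\lambda_{\BB,X,\kappa}(\alpha)
\ \overset{|\pow^{<\alpha}(X)|\geq\kappa}{\Longrightarrow}\
\BFA^\lambda_{\BB,\kappa}.
\]
The two middle terms are the name principles for all $\Sigma_0$-formulas at once and for the formulas $\sigma=\check A$. The unbounded form of the theorem has only the second assumption. Our aim is to find out when the cycle closes without these assumptions.

The first case with $\lambda<\kappa$ is \cite[Question 3.17]{ST}, which asks whether $\BFA^\omega_{\BB,\omega_1}$ implies $\BFA^{\omega_1}_{\BB,\omega_1}$. It does, for the following reason.

\begin{example}
Let $\{a_\beta\mid\beta<\omega_1\}$ be a maximal antichain and fix injections $e_\beta\colon\beta\to\omega$. Put $b_{\alpha,n}=\bigvee\{a_\beta\mid\beta>\alpha,\ e_\beta(\alpha)=n\}$. For each $\alpha<\omega_1$, the nonzero elements of
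\[
\{a_\beta\mid\beta\leq\alpha\}\cup\{b_{\alpha,n}\mid n\in\omega\}
\]
form a countable predense set. A filter which meets all these sets but contains no $a_\beta$ would contain $b_{\alpha,n}$ and $b_{\alpha',n}$ for some $n$ and some $\alpha\neq\alpha'$. But these two elements are disjoint.
\end{example}

The combinatorics here is Mycielski's, from his work on the incompactness of $\omega^\kappa$ \cite{My}. It leads to the following cardinal. For infinite $\lambda$, let $\ww(\lambda)$ be the least infinite $\kappa$ with this property:
\begin{quote}
\emph{``For any $\kappa$ many functions $\kappa\to\lambda$, there is a nonprincipal ultrafilter on $\kappa$ modulo which all of them are constant.''}
\end{quote}
We put $\ww(\lambda)=\infty$ if there is no such $\kappa$. If $\ww(\lambda)$ exists, it is a weakly Mahlo cardinal above $\lambda$ and is weakly compact in $L$. It is at most the least weakly compact cardinal above $\lambda$. For $\lambda=\omega$, the property is a classical form of weak compactness for $L_{\omega_1,\omega}$; see Lipparini \cite{Li} for this and for its history. Our main result is that $\ww(\lambda)$ is the optimal bound for the correspondence.

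\begin{theorem}[see Theorems \ref{low ranks} and \ref{correspondence}]
Suppose that $\kappa$ and $\lambda$ are infinite cardinals, $X\neq\emptyset$ is transitive of size at most $\kappa$, and $\alpha\geq2$.
\begin{enumerate}
\item For every forcing $\PP$,
\[
\FA_{\PP,\kappa}\iff\NP_{\PP,X,\kappa}(\alpha)\iff\fo\NP_{\PP,X,\kappa}(\alpha).
\]
\item If $\kappa<\ww(\lambda)$, then for every complete Boolean algebra $\BB$,
\[
\BFA^\lambda_{\BB,\kappa}\iff\BN^\lambda_{\BB,X,\kappa}(\alpha)\iff\fo\BN^\lambda_{\BB,X,\kappa}(\alpha).
\]
\item If $\kappa=\ww(\lambda)$, then there is a complete Boolean algebra $\BB$ such that $\BFA^\lambda_{\BB,\kappa}$ holds and $\BN^1_{\BB,X,\kappa}(3)$ fails.
\end{enumerate}
\end{theorem}

It follows that a failure of the bounded correspondence for infinite $\lambda$ is equiconsistent with a weakly compact cardinal. We also study the cardinals above $\ww(\lambda)$. Under $\GCH$ we obtain a complete answer: for $\omega\leq\lambda<\kappa$, the correspondence holds for all $\BB$ if and only if $\kappa$ is not weakly compact and there is no measurable cardinal in $(\lambda,\kappa]$. Without $\GCH$, one configuration above $\ww(\lambda)$ remains open (Question \ref{gap}).

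Our second topic is the link with generic absoluteness. Bagaria \cite{Ba} characterised bounded forcing axioms by the $\Sigma_1$-absoluteness of $H_{\kappa^+}$ when $\cof(\kappa)>\omega$. Schlicht and Turner extended this to countable cofinality, assuming that there is no inner model with a Woodin cardinal \cite[Theorems 1.4 and 4.22]{ST}. They asked whether a counterexample is consistent without this assumption \cite[Question 4.23]{ST}. We show that it is, and that their assumption is optimal in consistency strength.

\begin{theorem}[see Theorem \ref{Woodin}]
The following statements are equiconsistent over $\ZFC$.
\begin{enumerate}
\item There is a Woodin cardinal.
\item $\GCH$ holds below $\kappa=\aleph_\omega$, and some forcing adds no bounded subsets of $\kappa$ but forces $H_{\kappa^+}^V\not\prec_{\Sigma_1}H_{\kappa^+}^{V[\dot G]}$.
\end{enumerate}
\end{theorem}

In the positive direction, Dimonte and Motto Ros \cite{DM} prove a version of Shoenfield's absoluteness theorem at such cardinals, under closure assumptions on the smaller model. The correspondence of \cite{ST} has been extended in a different direction, to $\Sigma_n$-correct forcing axioms, by Goodman \cite{Go}.

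Section \ref{definitions} fixes the notation and states what we use from \cite{ST}. In Section \ref{section low}, we remove the assumption on ranks. Section \ref{section small} treats small predense sets, and Section \ref{section abs} treats generic absoluteness.

\section{Some definitions}\label{definitions}

A forcing is a partial order with a largest element $1$. We regard a complete Boolean algebra $\BB$ as the forcing $\BB\setminus\{0\}$ and write $\BB_p$ for its restriction to the elements below $p$. Filters are in $V$ unless they are called generic. Throughout, $\kappa$ is an infinite cardinal and $X$ is a transitive set of size at most $\kappa$.

\subsection{Forcing axioms}

$\FA_{\PP,\kappa}$ says that any $\kappa$ many predense subsets of $\PP$ are met by a single filter. $\BFA^\lambda_{\PP,\kappa}$ is its restriction to predense sets of size at most $\lambda$.

\subsection{Name principles}

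The interpretation of a name is defined recursively by $\sigma^g=\{\tau^g\mid\exists p\in g\ (\tau,p)\in\sigma\}$. Put $\pow^0(X)=X$, $\pow^{<\alpha}(X)=\bigcup_{\beta<\alpha}\pow^\beta(X)$ and $\pow^\alpha(X)=\pow(\pow^{<\alpha}(X))$ for $\alpha>0$.

\begin{definition}
The following notions are defined by recursion.
\begin{enumerate}
\item The $X$-names of \emph{rank $0$} are the $\check x$ for $x\in X$. For $\alpha>0$, $\sigma$ is an $X$-name of \emph{rank at most $\alpha$} if $\dom(\sigma)$ consists of $X$-names of rank less than $\alpha$.
\item $\sigma$ is \emph{$\kappa$-small} if $\dom(\sigma)$ is a set of at most $\kappa$ many $\kappa$-small names.
\item $\sigma$ is \emph{$\lambda$-bounded} if each $\tau\in\dom(\sigma)$ is $\lambda$-bounded and $(\tau,p)\in\sigma$ for at most $\lambda$ many $p$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\sigma,\sigma_0,\dots,\sigma_n$ range over $\kappa$-small $X$-names of rank at most $\alpha$.
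\begin{enumerate}
\item $\NP_{\PP,X,\kappa}(\alpha)$ says: if $A\in H_{\kappa^+}\cap\pow^\alpha(X)$ and $\PP\Vdash\sigma=\check A$, then $\sigma^g=A$ for some filter $g$.
\item $\fo\NP_{\PP,X,\kappa}(\alpha)$ says: for any $\sigma_0,\dots,\sigma_n$, there is a filter $g$ such that $\varphi(\sigma_0^g,\dots,\sigma_n^g)$ holds for all $\Sigma_0$-formulas $\varphi$ with $\PP\Vdash\varphi(\sigma_0,\dots,\sigma_n)$.
\end{enumerate}
$\BN^\lambda_{\PP,X,\kappa}(\alpha)$ and $\fo\BN^\lambda_{\PP,X,\kappa}(\alpha)$ are the restrictions to $\lambda$-bounded names. Writing $\infty$ for $\alpha$ and omitting $X$ denotes the conjunction over all $\alpha$ and $X$.
\end{definition}

\begin{fact}[{\cite[Theorems 4.1 and 4.2]{ST}}]\label{ST fact}
Let $\alpha>0$, let $\PP$ be a forcing and let $\BB$ be a complete Boolean algebra.
\begin{enumerate}
\item $\FA_{\PP,\kappa}\Rightarrow\fo\NP_{\PP,X,\kappa}(\alpha)\Rightarrow\NP_{\PP,X,\kappa}(\alpha)$.
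\item $\fo\BN^\lambda_{\BB,X,\kappa}(\alpha)\Rightarrow\BN^\lambda_{\BB,X,\kappa}(\alpha)$. If $\kappa\leq\lambda$, then $\BFA^\lambda_{\BB,\kappa}\Rightarrow\fo\BN^\lambda_{\BB,X,\kappa}(\alpha)$.
\item If $|\pow^{<\alpha}(X)|\geq\kappa$, then $\NP_{\PP,X,\kappa}(\alpha)\Rightarrow\FA_{\PP,\kappa}$ and $\BN^\lambda_{\BB,X,\kappa}(\alpha)\Rightarrow\BFA^\lambda_{\BB,\kappa}$.
\end{enumerate}
\end{fact}

In a complete Boolean algebra, every name for a subset of $\kappa$ is equivalent to a $1$-bounded one of rank $1$. So (2) has the following consequence.

\begin{corollary}\label{realise}
Suppose that $\BFA^\kappa_{\BB,\kappa}$ holds and $\BB$ forces that some subset of $\kappa$ has a given $\Sigma_0$-property with parameters in $H_{\kappa^+}^V$. Then some subset of $\kappa$ in $V$ has this property.
\end{corollary}

\section{Results for low ranks}\label{section low}

The proof of Fact \ref{ST fact}(3) uses $\kappa$ many different sets as labels for the predense sets. These labels can be avoided, since many different names can have the same value.

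\begin{theorem}\label{low ranks}
Suppose that $X\neq\emptyset$, $\alpha\geq2$ and $\lambda\geq1$. Let $\PP$ be a forcing and $\BB$ a complete Boolean algebra.
\begin{enumerate}
\item $\FA_{\PP,\kappa}\iff\NP_{\PP,X,\kappa}(\alpha)\iff\fo\NP_{\PP,X,\kappa}(\alpha)$.
\item $\BFA^{\kappa+\lambda}_{\BB,\kappa}\Rightarrow\fo\BN^\lambda_{\BB,X,\kappa}(\alpha)\Rightarrow\BN^\lambda_{\BB,X,\kappa}(\alpha)\Rightarrow\BFA^\lambda_{\BB,\kappa}$.
\item If $\alpha\geq3$ or $2^{|X|}\geq\kappa$, then the first three principles in \textup{(2)} are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\emptyset\in X$. Let $\langle D_\gamma\mid\gamma<\kappa\rangle$ be a sequence of predense sets.

(1) and (2): Put
\[
\sigma_\gamma=\{(\check\emptyset,p)\mid p\in D_\gamma\},\qquad\sigma=\{(\sigma_\gamma,1)\mid\gamma<\kappa\}.
\]
Then $\sigma$ is $\kappa$-small of rank at most $2$, and it is $\lambda$-bounded if all $D_\gamma$ have size at most $\lambda$. For any filter $g$, generic or not, $\sigma_\gamma^g$ is $\{\emptyset\}$ if $g$ meets $D_\gamma$ and is $\emptyset$ otherwise. Hence $\sigma^g=\{\{\emptyset\}\}$ if and only if $g$ meets every $D_\gamma$. In particular, this value is forced. So the name principles imply $\FA_{\PP,\kappa}$ and $\BFA^\lambda_{\BB,\kappa}$, respectively. The other implications follow from Fact \ref{ST fact}, since $\lambda$-bounded names are $(\kappa+\lambda)$-bounded.

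(3): By (2), we can assume $\lambda<\kappa$. Suppose that all $D_\gamma$ have size at most $\kappa$. If $\alpha\geq3$, put
\[
\tau_p=\{(\check\emptyset,p)\},\qquad\sigma_\gamma=\{(\tau_p,p)\mid p\in D_\gamma\},\qquad\sigma=\{(\sigma_\gamma,1)\mid\gamma<\kappa\}.
\]
The $\tau_p$ are distinct, so $\sigma$ is $1$-bounded. It is $\kappa$-small of rank at most $3$, and $\sigma^g=\{\{\{\emptyset\}\}\}$ if and only if $g$ meets every $D_\gamma$.

If $2^{|X|}\geq\kappa$, choose distinct nonempty sets $A_\gamma\subseteq X$ for $\gamma<\kappa$ and put
\[
\tau_{\gamma,p}=\{(\check x,p)\mid x\in A_\gamma\},\qquad\sigma=\{(\tau_{\gamma,p},p)\mid\gamma<\kappa,\ p\in D_\gamma\}.
\]
This name is $1$-bounded and $\kappa$-small of rank at most $2$, and $\sigma^g=\{A_\gamma\mid g\cap D_\gamma\neq\emptyset\}$. In both cases, $\BN^\lambda_{\BB,X,\kappa}(\alpha)$ provides a filter meeting every $D_\gamma$.
\end{proof}

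The assumption $\alpha\geq2$ is needed, because for infinite $X$, Fact \ref{ST fact} shows that $\NP_{\PP,X,\kappa}(1)$ is equivalent to $\FA_{\PP,|X|}$. For $X=\omega$, the first name in the proof is a name for the real $\{1\}$. So the rank $2$ principle for names for reals, whose strength is left open in \cite[Section 4.1]{ST}, is $\FA_{\PP,\kappa}$.

\section{A correspondence for small predense sets}\label{section small}

By Theorem \ref{low ranks}, the bounded correspondence holds at all ranks for $\lambda<\kappa$ exactly when $\BFA^\lambda_{\BB,\kappa}$ implies $\BFA^\kappa_{\BB,\kappa}$. For finite $\lambda$, the former axiom is trivial, since any ultrafilter meets all finite predense sets. So in this section $\lambda$ is infinite.

\subsection{The correspondence}

\begin{definition}
An ultrafilter $U$ on $\nu$ \emph{decides} a function $f$ with domain $\nu$ if $f$ is constant on a set in $U$. A cardinal $\nu$ is \emph{$(\lambda,\kappa)$-measurable} if every family of at most $\kappa$ functions $\nu\to\lambda$ is decided by a nonprincipal ultrafilter. Let $\mu(\lambda,\kappa)$ be the least such $\nu$, or $\infty$ if there is none.
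\end{definition}

Thus $\ww(\lambda)$ is the least $\kappa$ that is $(\lambda,\kappa)$-measurable. No $\nu\leq\lambda$ is $(\lambda,\kappa)$-measurable, as the identity function shows. The property is preserved when $\nu$ increases or $\kappa$ decreases. A measurable cardinal above $\lambda$ is $(\lambda,\kappa)$-measurable for all $\kappa$. A weakly compact $\kappa>\lambda$ is $(\lambda,\kappa)$-measurable, because any $\kappa$ many subsets of $\kappa$ are measured by a nonprincipal $\kappa$-complete filter.

\begin{theorem}\label{sizes}
Suppose that $\lambda<\kappa$, and let $\mu=\mu(\lambda,\kappa)$.
\begin{enumerate}
\item For every complete Boolean algebra $\BB$ and every cardinal $\nu<\mu$, $\BFA^\lambda_{\BB,\kappa}$ implies $\BFA^\nu_{\BB,\kappa}$.
\item Suppose that $\mu\leq\kappa\leq\mu^+$ or $2^\mu\leq\kappa$. Then there is a complete Boolean algebra $\BB$ such that for every $p\in\BB\setminus\{0\}$, $\BFA^\nu_{\BB_p,\kappa}$ holds for all $\nu<\mu$, but $\BFA^\mu_{\BB_p,\mu}$ fails.
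\end{enumerate}
\end{theorem}

\begin{theorem}\label{correspondence}
Suppose that $X\neq\emptyset$, and that either $\alpha\geq2$, or $\alpha=1$ and $|X|=\kappa$.
\begin{enumerate}
\item If $\kappa<\ww(\lambda)$, then the following are equivalent for every complete Boolean algebra $\BB$:
\[
\BFA^\lambda_{\BB,\kappa},\qquad\BFA^{\kappa+\lambda}_{\BB,\kappa},\qquad\BN^\lambda_{\BB,X,\kappa}(\alpha),\qquad\fo\BN^\lambda_{\BB,X,\kappa}(\alpha).
\]
\item If $\kappa=\ww(\lambda)$, then there is a complete Boolean algebra $\BB$ such that $\BFA^\lambda_{\BB,\kappa}$ holds and $\BN^1_{\BB,X,\kappa}(3)$ fails.
\end{enumerate}
\end{theorem}

We record three consequences before turning to the proofs.

\begin{corollary}\label{omega1}
If there is no weakly Mahlo cardinal in $(\omega,\kappa]$, then $\BFA^\omega_{\BB,\kappa}$ and $\BFA^\kappa_{\BB,\kappa}$ are equivalent for all complete Boolean algebras $\BB$. In particular, $\mathsf{BPFA}$ and $\mathsf{BMM}$ are equivalent to their restrictions to countable predense sets.
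\end{corollary}

\begin{corollary}\label{weakly compact}
The existence of infinite cardinals $\kappa,\lambda$ and a complete Boolean algebra $\BB$ such that $\BFA^\lambda_{\BB,\kappa}$ holds and $\fo\BN^\lambda_{\BB,\kappa}(\infty)$ fails is equiconsistent with a weakly compact cardinal.
\end{corollary}

\begin{corollary}\label{GCH}
Assume $\GCH$ and $\lambda<\kappa$. The following are equivalent.
\begin{enumerate}
\item $\BFA^\lambda_{\BB,\kappa}\Leftrightarrow\fo\BN^\lambda_{\BB,\kappa}(\infty)$ for all complete Boolean algebras $\BB$.
\item $\kappa$ is not weakly compact and there is no measurable cardinal in $(\lambda,\kappa]$.
\end{enumerate}
\end{corollary}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{sizes}(1)]
Fix functions $f_i\colon\nu\to\lambda$ for $i<\kappa$ such that every ultrafilter deciding all of them is principal. Let $D_\gamma=\{d^\gamma_\xi\mid\xi<\nu\}$ be predense for $\gamma<\kappa$, with repetitions allowed. For $Y\subseteq\nu$, put
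\[
a_\gamma(Y)=\bigvee_{\xi\in Y}\Big(d^\gamma_\xi\wedge\neg\bigvee_{\eta<\xi}d^\gamma_\eta\Big).
\]
The terms of this join form a partition of $1$ as $\xi$ ranges over $\nu$. So $a_\gamma\colon\pow(\nu)\to\BB$ is a complete homomorphism. Hence the sets
\[
\{a_\gamma(f_i^{-1}\{j\})\mid j<\lambda\}\setminus\{0\}\qquad(\gamma,i<\kappa)
\]
are predense and of size at most $\lambda$. By $\BFA^\lambda_{\BB,\kappa}$, some filter meets all of them. Extend it to an ultrafilter $u$.

For each $\gamma$, the ultrafilter $\{Y\subseteq\nu\mid a_\gamma(Y)\in u\}$ decides every $f_i$. It therefore contains a singleton $\{\xi\}$. Then $d^\gamma_\xi\geq a_\gamma(\{\xi\})$ belongs to $u$, so $u$ meets $D_\gamma$.
\end{proof}

The next lemma is essentially known. See \cite{Li} and the work of Mycielski, Mr\'owka, \v{C}udnovski\u{\i} and Boos discussed there. We include a proof in our notation.

\begin{lemma}\label{least}
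Suppose that $\mu=\mu(\lambda,\kappa)\leq\kappa$.
\begin{enumerate}
\item Any family of at most $\kappa$ functions $f\colon\mu\to\nu_f$, with $\nu_f<\mu$, is decided by an ultrafilter that contains all final segments of $\mu$.
\item $\mu$ is weakly Mahlo and has the tree property.
\item If $2^\mu\leq\kappa$, then $\mu$ is measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): For each ordinal $\nu<\mu$, fix a family $F_\nu$ of at most $\kappa$ functions $\nu\to\lambda$ that is decided only by principal ultrafilters. Add the functions $\beta\mapsto\min(\beta,\xi)$ for $\xi<\mu$ to the given family. Let $U$ be a nonprincipal ultrafilter deciding $h\circ f$ for all $f$ in the family and all $h\in F_{\nu_f}$. The image of $U$ under $f$ decides $F_{\nu_f}$ and so is principal. Thus $U$ decides $f$. Since $U$ is nonprincipal, it gives $\min(\cdot,\xi)$ the value $\xi$, and so it contains $\mu\setminus\xi$.

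(2): We apply (1) repeatedly. If $\mu$ were singular, we could decide a function $\mu\to\cof(\mu)$ with bounded fibres, which is impossible. Suppose that $\mu=\nu^+$. Choose injections $e_\beta\colon\beta\to\nu$ and decide the functions $\beta\mapsto e_\beta(\alpha)$, each defined on a final segment, for $\alpha<\mu$. Their values give an injection $\mu\to\nu$, a contradiction. So $\mu$ is weakly inaccessible.

Given a $\mu$-tree, choose a node $t_\beta$ on each level $\beta$. For each $\alpha<\mu$, decide the function sending $\beta\geq\alpha$ to the predecessor of $t_\beta$ on level $\alpha$. The values form a cofinal branch.

Now suppose that $\mu$ is not weakly Mahlo, and let $C\subseteq\mu$ be a club of singular cardinals.

\begin{claim}
For all $\alpha<\beta$ in $C$, there is an injective function $h$ on $C\cap(\alpha,\beta]$ with $\alpha\leq h(\gamma)<\gamma$ for all $\gamma$.
\end{claim}

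We use induction on $\beta$. If $\beta$ is the successor of $\beta'$ in $C$, extend the function for $(\alpha,\beta']$ by $h(\beta)=\beta'$. Otherwise, let $\theta=\cof(\beta)<\beta$. Choose a continuous increasing sequence $\langle\beta_i\mid i\leq\theta\rangle$ in $C$ with $\beta_0>\alpha,\theta$ and $\beta_\theta=\beta$. The union $h'$ of the functions for the intervals $(\alpha,\beta_0]$ and $(\beta_i,\beta_{i+1}]$ is injective. Put $h(\gamma)=2\cdot h'(\gamma)+1$ on its domain, and $h(\beta_i)=2\cdot(\beta_0+i)<\beta_1$ for limits $i\leq\theta$. Since $C$ consists of cardinals, $h$ is as required. This proves the claim.

Let $\alpha=\min(C)$. For $\beta<\mu$, let $h_\beta$ be such a function whose domain contains $C\cap(\alpha,\beta]$. Decide the functions $\beta\mapsto h_\beta(\gamma)<\gamma$ for $\gamma\in C\setminus\{\alpha\}$. Their values define an injective regressive function on $C\setminus\{\alpha\}$. This contradicts Fodor's lemma.

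(3): There are only $2^\mu$ functions from $\mu$ to smaller ordinals. An ultrafilter deciding all of them is $\mu$-complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sizes}(2)]
\emph{Case 1: $\mu\leq\kappa\leq\mu^+$.} Let $\PP$ consist of the closed bounded subsets of $\mu$ that contain no regular cardinal, ordered by end extension. Let $\BB$ be its Boolean completion. It adds a club disjoint from the set of regular cardinals, which is stationary by Lemma \ref{least}. So $\BFA^\mu_{\BB_p,\mu}$ fails for every $p$ by Corollary \ref{realise}.

For $\alpha<\mu$, let $\PP_\alpha$ be the dense open set of conditions with maximum above $\alpha$. Every decreasing sequence in $\PP_\alpha$ of length at most $\alpha$ has a lower bound. Indeed, if the maxima do not stabilise, then their supremum $\delta$ satisfies $\cof(\delta)\leq\alpha<\delta<\mu$ and can be added to the union.

Fix $p$ and predense sets $D_\xi\subseteq\BB_p$ of size less than $\mu$, for $\xi<\kappa$. We adapt the familiar construction of a generic filter over an ultrapower in $\mu^+$ steps. By recursion on $\xi<\kappa$, we choose $p^\alpha_\xi\in\PP_\alpha$ and $d^\alpha_\xi\in D_\xi$ for all $\alpha<\mu$ such that:
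\begin{enumerate}
\item[(a)] $p^\alpha_\xi\leq d^\alpha_\xi$, and
\item[(b)] if $\eta<\xi$, then $p^\alpha_\xi\leq p^\alpha_\eta$ for all sufficiently large $\alpha<\mu$.
\end{enumerate}
At stage $\xi$, fix an increasing sequence $\langle\eta_i\mid i<\theta\rangle$ cofinal in $\xi$ with $\theta\leq\mu$. For each $\alpha$, let $\theta_\alpha\leq\min(\alpha,\theta)$ be largest such that $\langle p^\alpha_{\eta_i}\mid i<\theta_\alpha\rangle$ is decreasing. Take a lower bound of this sequence in $\PP_\alpha$ below $p$. Extend it to a condition $p^\alpha_\xi$ below some $d^\alpha_\xi\in D_\xi$.

To check (b), fix $i<\theta$. There are fewer than $\mu$ pairs of indices up to $i$, and $\mu$ is regular. So (b) at the earlier stages gives $\theta_\alpha>i$ for all sufficiently large $\alpha$, and for these $\alpha$ we have $p^\alpha_\xi\leq p^\alpha_{\eta_i}$. Every $\eta<\xi$ is at most some $\eta_i$, so (b) holds at $\xi$.

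By Lemma \ref{least}(1), some ultrafilter $U$ containing all final segments of $\mu$ decides the functions $\alpha\mapsto d^\alpha_\xi$ for $\xi<\kappa$. Let $d_\xi\in D_\xi$ be their values. If $F\subseteq\kappa$ is finite and nonempty, then for $U$-almost all $\alpha$, the condition $p^\alpha_{\max(F)}$ lies below $d_\xi$ for all $\xi\in F$. Hence the $d_\xi$ generate a filter on $\BB_p$, and it meets every $D_\xi$.

\emph{Case 2: $2^\mu\leq\kappa$.} By Lemma \ref{least}, $\mu$ carries a normal measure $U$. Let $\BB$ be the Boolean completion of Prikry forcing with $U$. It adds an unbounded subset of $\mu$ without limit points below $\mu$. So $\BFA^\mu_{\BB_p,\mu}$ fails for every $p$ by Corollary \ref{realise}.

Given $p$, take a Prikry condition $(s,A)\leq p$ and consider the usual filter
\[
g=\{b\in\BB_p\mid(s,A')\leq b\text{ for some }A'\in U\}.
\]
Suppose that $D\subseteq\BB_p$ is predense of size less than $\mu$. By the Prikry property and $\mu$-completeness, there is $A'\subseteq A$ in $U$ such that $(s,A')$ decides every element of $D$. It cannot be incompatible with all of them. So $g$ meets $D$.
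\end{proof}

\begin{proof}[Proof of Theorem \ref{correspondence}]
(1): If $\kappa<\ww(\lambda)$, then $\kappa<\mu(\lambda,\kappa)$. So $\BFA^\lambda_{\BB,\kappa}$ implies $\BFA^{\kappa+\lambda}_{\BB,\kappa}$, trivially if $\kappa\leq\lambda$ and by Theorem \ref{sizes}(1) otherwise. The cycle is closed by Theorem \ref{low ranks}(2) for $\alpha\geq2$ and by Fact \ref{ST fact} for $\alpha=1$.

(2): If $\kappa=\ww(\lambda)$, then $\mu(\lambda,\kappa)=\kappa$, since a smaller $(\lambda,\kappa)$-measurable $\nu$ would be $(\lambda,\nu)$-measurable. Theorem \ref{sizes}(2) gives an algebra for which $\BFA^\lambda_{\BB,\kappa}$ holds and $\BFA^\kappa_{\BB,\kappa}$ fails. By Theorem \ref{low ranks}(3), $\BN^1_{\BB,X,\kappa}(3)$ fails.
\end{proof}

\begin{proof}[Proofs of the corollaries]
As just noted, $\ww(\lambda)=\mu(\lambda,\ww(\lambda))$ whenever $\ww(\lambda)$ exists. It is then weakly Mahlo by Lemma \ref{least}, which gives Corollary \ref{omega1}. It also has the tree property, and so it is weakly compact in $L$ by a theorem of Silver (see \cite{Mi}). Conversely, $\ww(\omega)$ exists if there is a weakly compact cardinal. So Corollary \ref{weakly compact} follows from Theorem \ref{correspondence}.

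Now assume $\GCH$ and let $\mu=\mu(\lambda,\kappa)$. If $\mu\leq\kappa$, then either $\mu=\kappa$ or $2^\mu\leq\kappa$. So by Theorems \ref{low ranks} and \ref{sizes}, condition (1) of Corollary \ref{GCH} fails if and only if $\mu\leq\kappa$. If $\mu=\kappa$, then $\kappa$ is inaccessible with the tree property and hence weakly compact. If $\mu<\kappa$, then $\mu$ is measurable by Lemma \ref{least}(3). Conversely, the failure of (2) implies $\mu\leq\kappa$ by the remarks before Theorem \ref{sizes}.
\end{proof}

\section{Generic absoluteness}\label{section abs}

We now turn to cardinals of countable cofinality. In connection with generic absoluteness, the forcing axiom is understood to hold below every condition.

\begin{fact}[{\cite[Theorem 4.22]{ST}}]\label{ST abs}
Suppose that $\kappa>\cof(\kappa)=\omega$ and $\BB$ is a complete Boolean algebra.
\begin{enumerate}
\item If $\BB$ adds no bounded subsets of $\kappa$, then $\BFA^\kappa_{\BB_p,\kappa}$ holds for all $p$.
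\item If $\BFA^\kappa_{\BB_p,\kappa}$ holds for all $p$ and there is no inner model with a Woodin cardinal, then $\BB$ forces $H_{\kappa^+}^V\prec_{\Sigma_1}H_{\kappa^+}^{V[\dot G]}$.
\end{enumerate}
\end{fact}

Part (2) rests on the core model of Jensen and Steel \cite{JS}. Its assumption cannot be removed.

\begin{theorem}\label{Woodin}
The following statements are equiconsistent over $\ZFC$.
\begin{enumerate}
\item There is a Woodin cardinal.
\item There are $\kappa>\cof(\kappa)=\omega$ and a complete Boolean algebra $\BB$ such that $\BFA^\kappa_{\BB_p,\kappa}$ holds for all $p$, but $\BB$ does not force $H_{\kappa^+}^V\prec_{\Sigma_1}H_{\kappa^+}^{V[\dot G]}$.
\item $\GCH$ holds below $\kappa=\aleph_\omega$, and some forcing adds no bounded subsets of $\kappa$ but forces $H_{\kappa^+}^V\not\prec_{\Sigma_1}H_{\kappa^+}^{V[\dot G]}$.
\end{enumerate}
\end{theorem}

By Fact \ref{ST abs}, (3) implies (2), and (2) gives an inner model of (1). It remains to obtain the consistency of (3) from (1).

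The idea is that, with $H_\kappa$ as a parameter, a $\Sigma_1$-formula can describe the countable elementary submodels of a structure of size $\kappa$. This suffices to guarantee iterability. A structure of least height with this description contains no other such structure. On the other hand, a code for it is generic over an iterate of a submodel. The tools are Martin and Steel's theorems on iteration trees \cite{MS} and Woodin's extender algebra \cite{Fa,St}.

Suppose that $\delta$ is Woodin. After a forcing of size less than $\delta$, we can assume $\GCH$ below $\kappa=\aleph_\omega$. Thus $|H_\kappa|=\kappa$. Fix a finite set $\Gamma$ of axioms of $\ZFC$. We take it large enough for the standard facts on forcing, wellfoundedness and the extender algebra to apply to models of $\Gamma$ and their generic extensions. By compactness, it suffices to find a transitive model of $\Gamma$ and (3).

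\subsection{A minimal model}

Fix a wellorder $\lhd$ of $V_\delta$ of which every $V_\eta$, $\eta<\delta$, is an initial segment. $\ZFC$ proves:
\begin{enumerate}
\item[$(*)$] If $\eta>\kappa$ is Woodin and $\prec$ wellorders $V_\eta$, then there are $\eta'\in(\kappa,\eta)$ and a transitive model $W$ of $\Gamma$ such that $\eta'$ is Woodin in $W$, $V_{\eta'}^W=V_{\eta'}$ and ${\prec}\res V_{\eta'}\in W$.
\end{enumerate}
Indeed, take a large $V_\xi\models\Gamma$ and collapse an elementary submodel $Y$ with $\eta,{\prec}\in Y$ and $Y\cap V_\eta=V_{\eta'}$ for some $\eta'\in(\kappa,\eta)$. Let $\Gamma'\supseteq\Gamma$ be a finite part of $\ZFC$ that proves $(*)$.

For a transitive set $P$ with a wellorder $\prec$, let $Q(P,\prec)$ be the least level of $L(P,\prec)$ that contains $P$ and $\prec$ and satisfies $\Gamma'$. It exists by reflection. Write $Q_\eta=Q(V_\eta,{\lhd}\res V_\eta)$.

Since $\delta$ is Woodin in $Q_\delta$, there is a least $\eta^*>\kappa$ that is Woodin in $Q_{\eta^*}$. Applying $(*)$ in $Q_{\eta^*}$, we obtain $\delta_0\in(\kappa,\eta^*)$ and a transitive set $W_0$ such that:
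\begin{enumerate}
\item[(i)] $W_0\models\Gamma+$``$\delta_0$ is Woodin'', $V_{\delta_0}^{W_0}=V_{\delta_0}$ and ${\lhd}\res V_{\delta_0}\in W_0$.
\item[(ii)] For every $\eta\in(\kappa,\delta_0]$, $Q_\eta$ exists and $\eta$ is not Woodin in $Q_\eta$.
\end{enumerate}
Choose $\theta$ of cofinality above $\delta$ such that $V_\theta$ contains $W_0$ and is $\Sigma_n$-elementary in $V$ for a sufficiently large $n$. Put
\[
\cV=(V_\theta,\in,\kappa,H_\kappa,\delta,\lhd,\delta_0,W_0),
\]
where the last six entries are constants. Let $S$ be the set of structures with universe $\omega$ that embed elementarily into $\cV$. Note that $S\in H_\kappa$.

\begin{definition}
A \emph{witness} is a transitive $\in$-structure $\cN$ in the signature of $\cV$ such that:
\begin{enumerate}
\item the first two constants denote $\kappa$ and $H_\kappa$, and
\item every structure with universe $\omega$ that embeds elementarily into $\cN$ is in $S$.
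\end{enumerate}
Let $\varphi$ be the statement that there is a witness.
\end{definition}

Condition (2) says that for each structure on $\omega$ outside $S$, the tree of finite attempts to embed it elementarily into $\cN$ is wellfounded. So being a witness is absolute between $V$ and transitive models of enough set theory that contain $\cN$ and $H_\kappa$. By quantifying over rank functions for these trees, we see that $\varphi$ is $\Sigma_1$ in the parameters $\kappa,H_\kappa,S\in H_{\kappa^+}$.

Clearly $\cV$ is a witness, and every witness is elementarily equivalent to $\cV$. Fix a witness $\cN$ of least ordinal height. By collapsing an elementary substructure that includes $H_\kappa$, we can assume that $\cN$ has size $\kappa$. Let $W$ be its interpretation of $W_0$. By (i), $W$ is a transitive model of $\Gamma$ containing $H_\kappa$. A witness in $W$ would have smaller height than $\cN$. Therefore
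\begin{equation}\label{not phi}
W\models\neg\varphi.
\end{equation}

\subsection{Iterability}

In a model of the theory of $\cV$, let $\cE$ be the set of short extenders $E\in V_{\delta_0}$ with the following property. There is an inaccessible $\rho(E)>\crit(E)>\kappa$ such that $E$ has support $V_{\rho(E)+2}$, the ultrapower by $E$ includes $V_{\rho(E)+2}$, and $i_E(\lhd)$ agrees with $\lhd$ on $V_{\rho(E)}$.

Consider a putative iteration tree $\cT$ with models $M_\alpha$, extenders $E_\alpha$ and embeddings $i_{\alpha,\beta}$. Here ``putative'' means that a last model at a successor index may be illfounded. We call $\cT$ \emph{suitable} if:
\begin{itemize}
\item $E_\alpha\in\cE^{M_\alpha}$, and the ordinals $\rho_\alpha=\rho(E_\alpha)$ are nondecreasing;
\item $E_\alpha$ is applied to $M_\beta$ for the least $\beta$ with $\crit(E_\alpha)<\rho_\beta$.
\end{itemize}
In a suitable tree, all models after $M_\alpha$ agree with it on $V_{\rho_\alpha+2}$ and on ${\lhd}\res V_{\rho_\alpha}$. Every nontrivial branch embedding $i_{\gamma+1,\beta}$ has critical point at least $\rho_\gamma$. Every extender that is applied to some $M_\beta$ with $\beta\leq\alpha$ has critical point below $\rho_\alpha$. So $\cT$ is a plus two tree in the sense of \cite{MS}.

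If $\cT$ has limit length, let $\delta(\cT)=\sup_\alpha\rho_\alpha$. Let $P(\cT)$ be the union of the sets $V_{\rho_\alpha}^{M_\alpha}$, and let $\lhd_\cT$ be the union of their wellorders. If $b$ is a cofinal branch, then $P(\cT)$ and $\lhd_\cT$ are initial segments of the direct limit $M_b$ and of its version of $\lhd$. A branch of limit length is \emph{maximal} if it is not the set of predecessors of a node. We use the following special cases of the theorems of Martin and Steel.

\begin{fact}[{\cite[Theorems 2.2, 3.12 and 4.3]{MS}}]\label{MS fact}
Let $\cT$ be a countable suitable tree on a countable transitive model that embeds elementarily into $\cV$.
\begin{enumerate}
\item Either $\cT$ has a wellfounded last model, or it has a maximal branch $b$ with $M_b$ wellfounded.
\item Suppose that $\cT$ has limit length and $b\neq c$ are cofinal branches. If $Q$ is a transitive model of $\Gamma'$ with $V_{\delta(\cT)}^Q=P(\cT)\in Q$, and $Q$ lies in the wellfounded parts of both $M_b$ and $M_c$, then $\delta(\cT)$ is Woodin in $Q$.
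\end{enumerate}
\end{fact}

The next lemma is proved by the standard reflection argument for branches that are identified by a $Q$-structure.

\begin{lemma}\label{iterable}
Let $\cT$ be a suitable tree on $\cN$. If $\cT$ has a last model, then it is wellfounded. If $\cT$ has limit length, then it has a cofinal wellfounded branch.
\end{lemma}

\begin{proof}
Suppose that $\cT$ is a counterexample. Let $H$ be the transitive collapse of a countable elementary submodel, containing $\cN$ and $\cT$, of a sufficiently correct $V_\chi$. Let $\bar\cN$ and $\bar\cT$ be the collapses of $\cN$ and $\cT$. Then $\bar\cT$ is a countable suitable tree on $\bar\cN$. Since $\cN$ is a witness, $\bar\cN$ embeds elementarily into $\cV$.

Let $\mathcal U$ be an initial segment of $\bar\cT$ of limit length, possibly $\bar\cT$ itself, with a cofinal wellfounded branch $b$. Put $Q=Q(P(\mathcal U),\lhd_{\mathcal U})$. We have $\kappa^{M_b}<\delta(\mathcal U)\leq\delta_0^{M_b}$, and (ii) holds in $M_b$. So $Q\in M_b$ and $\delta(\mathcal U)$ is not Woodin in $Q$. If $c$ is a cofinal branch and the ordinal height of $Q$ is in the wellfounded part of $M_c$, then $Q$ lies in this wellfounded part. By Fact \ref{MS fact}(2),
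\begin{enumerate}
\item[$(\dagger)$] $b$ is the only cofinal branch $c$ of $\mathcal U$ such that the height of $Q$ is in the wellfounded part of $M_c$.
\end{enumerate}
Any other cofinal wellfounded branch would also contain $Q$ in its model, for the same reason as $b$. So $b$ is the unique cofinal wellfounded branch of $\mathcal U$.

It follows that every maximal wellfounded branch of $\bar\cT$ is cofinal in $\bar\cT$. If $\bar\cT$ has a last model, then this model is wellfounded by Fact \ref{MS fact}(1). This contradicts the choice of $\cT$, by elementarity.

Otherwise, Fact \ref{MS fact}(1) gives a cofinal wellfounded branch $b$ of $\bar\cT$. Let $Q$ be as above for $\mathcal U=\bar\cT$. Then $Q\in H$, since $H$ can carry out its definition. Let $G$ be generic over $H$ for a collapse that makes $\bar\cN$, $\bar\cT$ and $Q$ countable. The existence of a branch as in $(\dagger)$ is a $\Sigma^1_1$-statement about a real in $H[G]$. So $H[G]$ contains such a branch, and this must be $b$. Using two mutually generic filters, we conclude that $b\in H$. Thus $\bar\cT$ has a cofinal wellfounded branch in $H$, which is again a contradiction.
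\end{proof}

\subsection{The forcing}

We recall the extender algebra of $W$ with $\kappa$ generators. In the next two paragraphs, $\delta_0$ and $\cE$ are interpreted in $\cN$. By (i), $\cE\in W$, and the extenders in $\cE$ witness that $\delta_0$ is Woodin in $W$.

Work in $W$ with propositional variables $v_\xi$ for $\xi<\kappa$, negations, and disjunctions of length less than $\delta_0$. A set $x\subseteq\kappa$ satisfies $v_\xi$ if $\xi\in x$. Suppose that $E\in\cE$ has critical point $\nu$, that $\vec\psi$ is a $\nu$-sequence of formulas in $V_\nu$, and that $i_E(\vec\psi)\res\rho(E)$ consists of formulas in $V_{\rho(E)}$. Then $E$ \emph{induces the axiom}
\[
\bigvee\big(i_E(\vec\psi)\res\rho(E)\big)\ \longrightarrow\ \bigvee\vec\psi.
\]
The extender algebra is the Lindenbaum algebra modulo these axioms. Woodin proved that it is $\delta_0$-c.c.\ in $W$, and that for every $x\subseteq\kappa$ in $V$ that satisfies the axioms, $W[x]$ is a generic extension of $W$ by this algebra (see \cite{Fa} and \cite[Section 7.2]{St}).

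The next lemma is Woodin's genericity iteration. We give the argument to check that it uses only suitable trees.

\begin{lemma}\label{generic}
For every $x\subseteq\kappa$, there is an elementary embedding $i\colon\cN\to\cN'$ into a transitive structure, with $i\res(\kappa+1)=\mathrm{id}$, such that $x$ is generic over $i(W)$.
\end{lemma}

\begin{proof}
We build a suitable tree $\cT$ on $\cN$. If $x$ satisfies all axioms of $i_{0,\alpha}(W)$, we stop and put $i=i_{0,\alpha}$. Otherwise, choose $E_\alpha\in\cE^{M_\alpha}$ that induces an axiom false in $x$, with $\rho(E_\alpha)$ as small as possible. The $\rho_\alpha$ are nondecreasing: by the agreement of the models, a later extender with a smaller value would already have been available in $M_\alpha$, where it induces the same axioms. Lemma \ref{iterable} lets us continue at successor and limit stages.

Suppose that the construction reaches length $\kappa^++1$. Take an elementary embedding $\pi\colon H\to V_\chi$, with $\chi$ large and $H$ transitive of size $\kappa$, such that $\cT$ and $x$ are in its range, $\crit(\pi)=\alpha>\kappa$ and $\pi(\alpha)=\kappa^+$. As in the proof of the comparison lemma, $\alpha$ lies on the branch leading to $\kappa^+$, $M_\alpha\in H$ and $i_{\alpha,\kappa^+}=\pi\res M_\alpha$.

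Let $\gamma+1$ be the successor of $\alpha$ on this branch. Then $\crit(E_\gamma)=\alpha$. Let $\vec\psi$ be the sequence in the false axiom induced by $E_\gamma$. It belongs to $M_\alpha$, since $M_\alpha$ and $M_\gamma$ agree on $V_{\alpha+1}$. The set $x$ satisfies no formula in $\vec\psi$, but it satisfies the $\xi$th formula of $i_{\alpha,\gamma+1}(\vec\psi)$ for some $\xi<\rho_\gamma$. This formula has rank below $\rho_\gamma$, so $i_{\gamma+1,\kappa^+}$ fixes both it and $\xi$. Hence $x$ satisfies $\bigvee\pi(\vec\psi)$. Since $\pi(x)=x$, it also satisfies $\bigvee\vec\psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Woodin}]
Let $x\subseteq\kappa$ code an isomorphic copy of $\cN$. Take $i$ as in Lemma \ref{generic} and put $W'=i(W)$. The embedding $i$ fixes $\kappa$, $H_\kappa$ and $S$. So by \eqref{not phi}, $W'$ is a transitive model of $\Gamma+\neg\varphi$. Since $H_\kappa\in W'$, it satisfies that $\kappa=\aleph_\omega$ and that $\GCH$ holds below $\kappa$.

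The generic extension $W'[x]$ contains $\cN$, as the transitive collapse of the structure coded by $x$. By absoluteness, $\cN$ is a witness there, so $W'[x]\models\varphi$. Moreover, $W'[x]\subseteq V$. Hence every bounded subset of $\kappa$ in $W'[x]$ lies in $H_\kappa\subseteq W'$.

Some condition $p$ in the extender algebra of $W'$ therefore forces that $\varphi$ holds and that no bounded subsets of $\kappa$ are added. Since $\varphi$ is $\Sigma_1$, L\'evy's reflection principle shows that $p$ forces $\varphi$ to hold in the $H_{\kappa^+}$ of the extension. But $\varphi$ fails in $H_{\kappa^+}^{W'}$. The restriction of the algebra to $p$ witnesses (3) in $W'$.
\end{proof}

\section{Conclusion}

The restrictions in the correspondence of \cite{ST} are of three different kinds. The assumption on ranks can be dropped from rank $2$ on. The assumption $\kappa\leq\lambda$ can be dropped for infinite $\lambda$ up to a large cardinal, and the strength of a failure is one weakly compact cardinal. The assumption in the absoluteness theorem at countable cofinality cannot be dropped, and the strength of a failure is one Woodin cardinal.

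For $\omega\leq\lambda<\kappa$, one would like to know in $\ZFC$ that the bounded correspondence holds for all complete Boolean algebras if and only if $\kappa<\mu(\lambda,\kappa)$. Theorem \ref{sizes} proves this except in the following configuration, which we have not been able to decide. It does not occur under $\GCH$.

\begin{question}\label{gap}
Suppose that $\mu=\mu(\lambda,\kappa)$ and $\mu^{++}\leq\kappa<2^\mu$. Is there a complete Boolean algebra $\BB$ such that $\BFA^\lambda_{\BB,\kappa}$ holds and $\BFA^\kappa_{\BB,\kappa}$ fails?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba}
Joan Bagaria.
Bounded forcing axioms as principles of generic absoluteness.
\emph{Archive for Mathematical Logic}, 39(6):393--401, 2000.

\bibitem{DM}
Vincenzo Dimonte and Luca Motto Ros.
Generalized descriptive set theory at singular cardinals of countable cofinality.
arXiv:2511.16188, 2025.

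\bibitem{Fa}
Ilijas Farah.
The extender algebra and $\Sigma^2_1$-absoluteness.
In \emph{Large Cardinals, Determinacy and Other Topics: The Cabal Seminar, Volume IV}. Cambridge University Press, 2020.

\bibitem{Go}
Ben Goodman.
$\Sigma_n$-correct forcing axioms.
arXiv:2405.09674, 2024.

\bibitem{JS}
Ronald Jensen and John Steel.
$K$ without the measurable.
\emph{The Journal of Symbolic Logic}, 78(3):708--734, 2013.

\bibitem{Li}
Paolo Lipparini.
Compactness of powers of $\omega$.
arXiv:1302.4763, 2013.

\bibitem{MS}
Donald A. Martin and John R. Steel.
Iteration trees.
\emph{Journal of the American Mathematical Society}, 7(1):1--73, 1994.

\bibitem{Mi}
William Mitchell.
Aronszajn trees and the independence of the transfer property.
\emph{Annals of Mathematical Logic}, 5:21--46, 1972.

\bibitem{My}
Jan Mycielski.
$\alpha$-incompactness of $N^\alpha$.
\emph{Bulletin de l'Acad\'emie Polonaise des Sciences}, 12:437--438, 1964.

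\bibitem{ST}
Philipp Schlicht and Christopher Turner.
Forcing axioms via ground model interpretations.
arXiv:2110.11781, 2021. Numbers of results refer to this version.

\bibitem{St}
John R. Steel.
An outline of inner model theory.
In \emph{Handbook of Set Theory}, pages 1595--1684. Springer, 2010.

\end{thebibliography}

\end{document}
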